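\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{proposition}[Teo]{Proposition}
\newtheorem{theorem}[Teo]{Theorem}
\newtheorem{lemma}[Teo]{Lemma}

\newtheorem*{teoA}{Theorem \ref{main}}
\newtheorem*{teoB}{Theorem \ref{two}}
\newtheorem*{teoC}{Theorem \ref{lower}}

\theoremstyle{definition}
\newtheorem{definition}[Teo]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[Teo]{Remark}

\newcommand{\bd}{\partial}
\newcommand{\MN}{\mathit{MN}}

\begin{document}

\keywords{Morse-Novikov number, satellite knot, circular thin position}
\title{Morse-Novikov numbers of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K10}

\begin{abstract}
The Morse-Novikov number $\MN(K)$ of a knot $K\subset S^3$ is the least number of critical points of a regular circle-valued Morse function on its exterior. Baker proved that it is additive under connected sum and unchanged by cabling, and he asked whether $\MN(P(K))=\MN(P)+\MN(K)$ for every pattern $P$ of non-zero winding number. We show that the answer is no, for every winding number. By cutting a circular thin position along the companion torus we also show that, for nontrivial $K$, the formula holds whenever $\MN(P(K))\leq 2$, and that $\MN(P(K))$ is always at least one fifth of $\MN(P)+\MN(K)$. Our counterexamples have $\MN(P(K))=4$, which is therefore the least value at which the formula can fail.
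\end{abstract}

\maketitle

\section{Introduction}

A Morse function from a 3-manifold to the circle describes the manifold as a surface times an interval, with handles attached, whose two ends are then identified. When there are no handles the manifold is fibered. In \cite{PRW}, Pajitnov, Rudolph and Weber defined the \textit{Morse-Novikov number} $\MN(K)$ of a knot $K\subset S^3$ as the least number of critical points of such a function on the knot exterior. Goda \cite{Go} interpreted it as a count of handles in the complement of a Seifert surface.

In \cite{MG1}, Manjarrez-Guti\'errez adapted the thin position of Scharlemann and Thompson \cite{ST} to this setting. The handles are rearranged around the circle until the level surfaces are alternately incompressible and weakly incompressible. With this \textit{circular thin position} she proved that $\MN$ is additive under connected sum for a-small knots \cite{MG2}. Baker \cite{Ba} removed that hypothesis, which answered a question of Boileau and Weber, and he also showed that cabling does not change $\MN$.

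Connected sums and cables are satellites. A pattern $P$ with non-zero winding number has a Morse-Novikov number of its own, and Baker observed that
\begin{equation}\label{sub}
\MN(P(K))\leq \MN(P)+\MN(K).
\end{equation}
He asked whether equality always holds \cite[Question 4]{Ba}, and he suspected that it does not. The question is of interest when $K$ is nontrivial, so that the companion torus is incompressible, and we assume this throughout. Our main theorem answers it.

\begin{teoA}
For every $w\geq 1$ there are a pattern $P$ of winding number $w$ and infinitely many nontrivial knots $K$ such that
$$\MN(P)\geq 2,\qquad \MN(K)=4,\qquad \MN(P(K))=4 .$$
\end{teoA}

Thus a non-fibered pattern may contribute no critical points at all. Equality in \eqref{sub} is classical when $P(K)$ is fibered. We show that it persists for one more value, so the examples above are as small as possible.

\begin{teoB}
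Let $K$ be a nontrivial knot and let $P$ have non-zero winding number. If $\MN(P(K))\leq 2$, then $\MN(P(K))=\MN(P)+\MN(K)$.
\end{teoB}

We also show that the formula is never wrong by more than a universal factor.

\begin{teoC}
Let $K$ be a nontrivial knot and let $P$ have non-zero winding number. Then
$$\MN(P(K))\geq \tfrac15\bigl(\MN(P)+\MN(K)\bigr).$$
\end{teoC}

The proofs in \cite{Ba} rely on an annulus which meets each compression body of a circular thin position in product disks. A companion torus behaves differently, because it can turn back as it crosses the levels. We call the annuli in which it turns back \textit{folds}. We show that the difference between the two sides of \eqref{sub} is bounded by a multiple of the number of folds, and that the folds are bounded by the number of handles. When there are only two handles, the folds can be analyzed completely using Gabai's theorems on zero surgery.

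Several ideas come from earlier work. Counting annuli by an index is due to Scharlemann and Schultens \cite{SS}, and Theorem \ref{lower} is a circular counterpart of the bound of Schultens \cite{Sc2} for the Heegaard genus of an amalgamated manifold. One step in the proof of Theorem \ref{two} resembles Fenley's argument \cite{Fe} on accidental parabolics in Seifert surfaces. The gluing in Lemma \ref{tunnel} is modeled on the tunnel number one satellites of Morimoto and Sakuma \cite{MS}. The companions in Theorem \ref{main} are those of Manjarrez-Guti\'errez, N\'u\~nez and Ram\'irez-Losada \cite{MNR}.

In Section \ref{section2} we collect definitions and the results we quote about patterns, circle-valued Morse functions and compression bodies.

In Section \ref{section3} we position the companion torus with respect to a circular thin position, count its folds, and prove Theorem \ref{lower}.

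Section \ref{section4} is about satellites with few critical points. There we prove Theorems \ref{two} and \ref{main}.

\section{Preliminaries}
\label{section2}

\subsection{Knots and patterns}

We write $E(K)$ for the exterior of a knot $K\subset S^3$, and $K(0)$ for the result of zero surgery on $K$. A Seifert surface is \textit{free} if its exterior is a handlebody.

\begin{definition}\label{pattern}
A \textit{pattern} is a knot $P$ in the solid torus $V=E(d)$, where $d\subset S^3$ is an unknot. Its \textit{winding number} is $w=\mathrm{lk}(P,d)$. The \textit{longitude} of $V$ is the meridian of $d$. The \textit{satellite} $P(K)$ is the image of $P$ when $V$ is identified with a neighborhood of $K$, matching the longitude of $V$ with the preferred longitude of $K$.
\end{definition}

From now on $K$ is nontrivial and $w\neq 0$. We choose orientations so that $w>0$, and we write
$$M=E(P(K))=M_1\cup_T M_2,\qquad M_1=E(K),\qquad M_2=V\setminus N(P).$$
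The torus $T$ is incompressible, and $\lambda\subset T$ denotes the longitude. Let $\phi\in H^1(M;\mathbb{Z})$ be the class given by linking number with $P(K)$. On $M_1$ it is $w$ times a generator. On $T$ it is non-zero, and $\lambda$ is the only slope on which it vanishes.

\begin{lemma}\label{annuli}
If $Q\subset M_i$ is a properly embedded annulus whose two boundary curves lie on $T$ and have slope $\lambda$, then $Q$ is parallel into $T$.
\end{lemma}

\begin{proof}
The annulus is incompressible. An essential annulus in a knot exterior is either meridional or a cabling annulus, and a cabling slope is not zero. This settles the case $i=1$.

If $i=2$, cap off $Q$ with two meridian disks of $N(d)$. The resulting sphere misses $P$ and meets $d$ twice. One of the two balls it bounds misses $P$, and the arc of $d$ in that ball is unknotted because $d$ is an unknot. Hence $Q$ is parallel into $T$.
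\end{proof}

We will need the following results of Gabai.

\begin{theorem}[Corollaries 8.3 and 8.19, \cite{Ga3}]\label{gabai}
Let $K$ be a knot of genus $g\geq 1$. Then $K(0)$ is irreducible, and a generator of $H_2(K(0))$ has Thurston norm $2g-2$. If $K(0)$ fibers over the circle, then $K$ is fibered.
\end{theorem}

\subsection{Circle-valued Morse functions}

Let $X$ be a compact connected orientable 3-manifold whose boundary is empty or consists of tori. A Morse function $f:X\rightarrow S^1$ is \textit{regular} if its restriction to $\bd X$ has no critical points. We denote by $m_k(f)$ the number of critical points of index $k$. The total number of critical points is even, since $\chi(X)=0$.

\begin{definition}
The \textit{Morse-Novikov number} $\MN(K)$ of a knot is the least number of critical points of a regular Morse function on $E(K)$ which represents a generator of $H^1(E(K);\mathbb{Z})$. For a pattern, $\MN(P)$ is the least number of critical points of a regular Morse function on $M_2$ which represents $\phi|M_2$.
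\end{definition}

A function on $E(K)$ representing $w$ times a generator lifts through the $w$-fold cover of the circle to one representing a generator. So $\MN(K)$ may also be computed in the class $\phi|M_1$. Gluing functions along $T$ gives \eqref{sub}.

Baker states his question for the handle numbers of circular Heegaard splittings. For knots the handle number equals $\MN$. For patterns it is at least $\MN(P)$, since a splitting defines a regular Morse function. Hence Theorem \ref{main} answers the question in either formulation.

\begin{theorem}\label{known}
\mbox{}
\begin{enumerate}
\item {\rm (Pajitnov \cite{Pa})} For every knot $J$ we have $\MN(J)\leq 2\,t(J)$, where $t$ is the tunnel number.
\item {\rm (Baker \cite{Ba})} Every cable of a knot $J$ has Morse-Novikov number $\MN(J)$.
\item {\rm (Manjarrez-Guti\'errez, N\'u\~nez and Ram\'irez-Losada \cite{MNR})} There are infinitely many knots which bound a free Seifert surface of genus one and have Morse-Novikov number $4$.
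\end{enumerate}
\end{theorem}

In \cite{MNR} only 1-handles are counted, so the knots in (3) are said there to have handle number two.

The next lemma is standard. We include the proof because our functions will have local extrema.

\begin{lemma}\label{extrema}
If $f:X\rightarrow S^1$ is a regular Morse function representing a non-zero class, then this class is represented by a regular Morse function with
$$m_1(f)+m_2(f)-m_0(f)-m_3(f)$$
critical points.
\end{lemma}

\begin{proof}
Cut $X$ along a regular level $\Sigma$. We obtain a cobordism with $m_k(f)$ handles of index $k$. Suppose that one of its components has empty bottom. The top of that component is a null-homologous union of closed components of $\Sigma$, and we glue back along them. This changes neither the homology class of $\Sigma$ nor the number of handles of any index. We do the same for a component with empty top.

Each step removes components from $\Sigma$, so eventually every component of the cobordism has non-empty top and bottom. Now every 0-handle can be canceled against a 1-handle, and every 3-handle against a 2-handle \cite[Theorem 8.1]{Mi}. The remaining handles define the required function.
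\end{proof}

\subsection{Compression bodies}

We follow \cite{CG} and \cite{Ba}.

\begin{definition}
A connected \textit{compression body} $C$ is either a handlebody, in which case $\bd_-C=\emptyset$, or it is obtained from $\bd_-C\times I$ by attaching 1-handles to $\bd_-C\times\{1\}$. Its \textit{vertical boundary} is $\bd(\bd_-C)\times I$. The part of $\bd C$ which is neither vertical nor in $\bd_-C$ is denoted by $\bd_+C$. The \textit{index} of $C$ is
$$j(C)=\chi(\bd_-C)-\chi(C)=\tfrac12\bigl(\chi(\bd_-C)-\chi(\bd_+C)\bigr).$$
\end{definition}

The index is the number of 1-handles minus the number of 0-handles. We have $H_2(C,\bd_-C)=0$. The rank of $H_1(C,\bd_-C)$ is $j(C)$ if $\bd_-C\neq\emptyset$, and it is $j(C)+1$ if $C$ is a handlebody.

A Heegaard splitting is \textit{strongly irreducible} if it has no pair of disjoint compressing disks on opposite sides. This includes the splitting of a product into two products.

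An incompressible annulus in $C$ is \textit{spanning} if it joins $\bd_-C$ to $\bd_+C$. It is \textit{horizontal} if its whole boundary lies in $\bd_+C$. For the following standard facts see \cite{SS} and \cite{Sc1}.

\begin{lemma}\label{body}
Let $C$ be a compression body.
\begin{enumerate}
\item An incompressible annulus with boundary in $\bd_-C$ is parallel into $\bd_-C$.
\item Cutting $C$ along disjoint spanning and horizontal annuli produces compression bodies. The spanning annuli become vertical boundary, and the horizontal annuli become part of $\bd_+$.
\item A horizontal annulus has a boundary compressing disk which meets $\bd C$ in an arc of $\bd_+C$.
\end{enumerate}
\end{lemma}

\section{Cutting a circular thin position along a torus}
\label{section3}

A \textit{circular decomposition} of $M$ is an expression
$$M=A_1\cup_{S_1}B_1\cup_{F_2}A_2\cup_{S_2}B_2\cup_{F_3}\dots\cup_{F_k}A_k\cup_{S_k}B_k ,$$
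closed up along $F_{k+1}=F_1$. Here $A_l$ and $B_l$ are disjoint unions of compression bodies, products being allowed, with
$$\bd_-A_l=F_l,\qquad \bd_+A_l=S_l=\bd_+B_l,\qquad \bd_-B_l=F_{l+1}.$$
The \textit{thin levels} $F_l$ and the \textit{thick levels} $S_l$ are regular levels of a regular Morse function representing $\phi$. The function increases in the order displayed.

The thinning procedure of \cite[Theorem 3.2]{MG1} does not change the total index. Baker used this fact to prove the following.

\begin{theorem}[Lemma 1.2 and proof of Theorem 1.1, \cite{Ba}]\label{thin}
The knot exterior $M$ has a circular decomposition such that:
\begin{enumerate}
\item no level has a sphere component, and the thin levels are incompressible;
\item each component of $S_l$ is a strongly irreducible Heegaard surface for its component of $A_l\cup B_l$;
\item the indices of all the compression bodies add up to $\MN(P(K))$.
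\end{enumerate}
\end{theorem}

We fix such a decomposition, and we put $h=\MN(P(K))$. The first part of the next lemma is the usual sweep-out argument, as in \cite{Sc1}.

\begin{lemma}\label{position}
After an isotopy the following hold.
\begin{enumerate}
\item $T$ meets every level in a non-empty family of curves of slope $\lambda$.
\item If a level is cut along $T$, no component is a disk, or an annulus with both boundary curves on $T$.
\item $T$ meets each compression body in spanning and horizontal annuli.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\phi|T\neq 0$, the torus meets every level. The thin levels are incompressible and $M$ is irreducible, so we may assume that $T$ meets them in curves essential in $T$.

Let $W$ be a component of $A_l\cup B_l$. Sweep it out by copies $S^t$ of its Heegaard surface, running from a spine of the $A$ side to a spine of the $B$ side. Suppose that a curve of $S^t\cap T$ is essential in $S^t$ and bounds a disk in $T$. An innermost such curve bounds a compressing disk on one side of $S^t$, and we label $t$ with that side.

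Values of $t$ near the first spine are not labeled $B$, and values near the second are not labeled $A$. Curves of $S^t\cap T$ which occur at one regular value, or on the two sides of one tangency, can be made disjoint in the Heegaard surface. So by strong irreducibility the two labels cannot occur together or on adjacent intervals. Hence some regular value has no label. For this value every curve which is inessential in $T$ is also inessential in $S^t$, and all such curves can be removed by an isotopy.

Now all the curves of intersection are essential in $T$. They have slope $\lambda$ because $\phi$ vanishes on them. Among all positions with this property choose one with the fewest curves.

No level has a disk component after cutting, because $T$ is incompressible. If there were an annulus component with both boundary curves on $T$, it would be parallel into $T$ by Lemma \ref{annuli}. Pushing $T$ across the parallelism would remove at least two curves and create none. This proves (2).

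Finally, an annulus of $T$ with both boundary curves on $\bd_-$ of a compression body is parallel into a thin level, by Lemma \ref{body}(1). That would contradict (2), so (3) holds.
\end{proof}

\begin{definition}
A horizontal annulus of $T$ is called a \textit{fold}. It is an \textit{$A$-fold} or a \textit{$B$-fold} according to whether it lies in some $A_l$ or in some $B_l$. The components obtained by cutting the $A_l$ along $T$ are called \textit{$A$-pieces}, and \textit{$B$-pieces} are defined in the same way. We denote by $j_i$ the sum of the indices of all the pieces contained in $M_i$.
\end{definition}

By Lemma \ref{body}(2) the pieces are compression bodies. As we travel around $T$ transversely to $\lambda$, the height has a minimum in each $A$-fold and a maximum in each $B$-fold. So there are equally many folds of the two kinds. Let $n$ be the number of $A$-folds.

\begin{lemma}\label{count}
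\mbox{}
\begin{enumerate}
\item We have $j_1+j_2=h$. The $A$-pieces in $M_i$ have total index $j_i/2$, and so do the $B$-pieces in $M_i$.
\item Every piece has non-negative index, and a piece of index zero is a product.
\item The cores of the $A$-folds are linearly independent in $\bigoplus H_1(C,\bd_-C)$, where $C$ runs over the $A$-pieces. The same is true with $B$ in place of $A$.
\item $n\leq h$.
\end{enumerate}
\end{lemma}

\begin{proof}
\mbox{}
\begin{enumerate}
\item Annuli and circles have Euler characteristic zero, so cutting along $T$ preserves the total index. The $A$-pieces in $M_i$ and the $B$-pieces in $M_i$ both have total index
$$\tfrac12\sum_l\bigl(\chi(F_l\cap M_i)-\chi(S_l\cap M_i)\bigr).$$

\item Only pieces with $\bd_-C=\emptyset$ need to be considered. If such a piece meets $T$, its boundary consists of folds and parts of a thick level. These parts have negative Euler characteristic by Lemma \ref{position}(2), so $j(C)\geq 1$.

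If the piece misses $T$, its boundary is a component of a thick level, so it is not a ball. It is not a solid torus either. If it were, the compression body on the other side of its boundary would be a solid torus or a product. Then $M$ would be closed, or a thin level would be compressible.

\item Let $A$ be the disjoint union of the $A_l$. The Mayer--Vietoris sequence contains
$$0=H_2(A,\bd_-A)\rightarrow H_1(A\cap T,\bd_-A\cap T)\rightarrow \bigoplus H_1(C,\bd_-C).$$
The spanning annuli contribute nothing to the middle group, which is therefore freely generated by the cores of the $A$-folds.

\item Only pieces which contain a fold matter in (3). For such a piece the rank of $H_1(C,\bd_-C)$ is $j(C)$ if $\bd_-C\neq\emptyset$, and it is $j(C)+1\leq 2j(C)$ otherwise. The $A$-pieces have total index $h/2$, so $n\leq h$. \qedhere
\end{enumerate}
\end{proof}

We now turn the pieces in $M_i$ into a Morse function on $M_i$.

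\begin{proposition}\label{cut}
$\MN(K)\leq j_1+2n$ and $\MN(P)\leq j_2+2n$.
\end{proposition}

\begin{proof}
Let $C\subset M_i$ be an $A$-piece. It has a Morse function for which $\bd_-C$ is the bottom level and $\bd_+C$ is the top level, with no critical points along the vertical boundary. We may choose it to have critical points of index $0$ and $1$ only, so that $m_1-m_0=j(C)$, and to have none if $C$ is a product.

Along each fold in $\bd_+C$, remove a shallow open groove from $C$. This does not change $C$ up to diffeomorphism. The function restricted to the fold now has one circle of minima, along which its outward normal derivative is positive. We treat the $B$-pieces in the same way, upside down. On a $B$-fold the function has one circle of maxima, along which its outward normal derivative is negative.

These functions fit together to give $f_i:M_i\rightarrow S^1$ representing $\phi|M_i$. Its interior critical points satisfy
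$$m_1+m_2-m_0-m_3=j_i .$$
It is regular along $\bd N(P)$ when $i=2$, but it is not regular along $T$ if $n>0$.

To correct this, attach a collar $T\times[0,1]$ to $M_i$ along $T\times\{0\}$. Use coordinates $(x,\theta,s)$ in which the curves of slope $\lambda$ are the $x$-circles. We may assume that near $T$ the function $f_i$ has the form $G(\theta,s)$. The map $g(\theta)=G(\theta,0)$ has degree $w$, with $n$ minima and $n$ maxima.

First extend $G$ to $s\leq \frac12$ so that $\bd_sG>0$ along $s=\frac12$. Near each critical point of $g$ take $G=g(\theta)+u(s)$. At a minimum of $g$ we keep $u'>0$. At a maximum we let $u'$ change sign once, from negative to positive, which creates one saddle of $G$. If the variation in $s$ is small enough, then $\bd_\theta G\neq 0$ everywhere else.

For $s\geq\frac12$ interpolate between $G(\theta,\frac12)$ and $w\theta$, adding a function of $s$ which increases fast enough to keep $\bd_sG>0$. This creates no critical points.

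We obtain a function $\hat f_i$ on $M_i\cup(T\times[0,1])\cong M_i$ which has no critical points on the boundary. In the collar its critical set consists of $n$ circles of saddles, all parallel to $\lambda$. A small perturbation replaces each circle by one critical point of index $1$ and one of index $2$. The result follows from Lemma \ref{extrema}.
\end{proof}

\begin{theorem}\label{lower}
Let $K$ be a nontrivial knot and let $P$ have non-zero winding number. Then
$$\MN(P(K))\geq \tfrac15\bigl(\MN(P)+\MN(K)\bigr).$$
\end{theorem}

\begin{proof}
By Proposition \ref{cut} and Lemma \ref{count},
\begin{equation}\label{defect}
\MN(P)+\MN(K)\leq h+4n\leq 5h . \qedhere
\end{equation}
\end{proof}

\section{Behavior of satellites with few critical points}
\label{section4}

\subsection{Two critical points}

We keep the notation of Section \ref{section3}.

\begin{theorem}\label{two}
Let $K$ be a nontrivial knot and let $P$ have non-zero winding number. If $\MN(P(K))\leq 2$, then $\MN(P(K))=\MN(P)+\MN(K)$.
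\end{theorem}

The proof uses two lemmas, one for each side of $T$ on which the handles may lie.

\begin{lemma}\label{outside}
If $j_1=0$, then $n=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{count}(2) every piece in $M_1$ is a product. So the only critical points of the function $\hat f_1$ from Proposition \ref{cut}, before it is perturbed, are the $n$ circles of saddles. We may assume that these lie at different heights, none of which is the height of a thick level.

We claim that every regular level of $\hat f_1$ minimizes the Thurston norm. Cut $M_1$ along this level and along further regular levels which separate the circles of saddles. We obtain a sutured manifold. It decomposes along product annuli, whose cores are parallel to $\lambda$, into products and $n$ solid tori with four longitudinal sutures each. All of these are taut. Tautness passes back through a sutured decomposition \cite[Lemma 3.5]{Ga1}. A surface with taut complement is a union of leaves of a taut foliation \cite{Ga1}, and hence it is norm minimizing \cite{Th}. This proves the claim.

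Suppose that $n>0$. Choose a thick level $S_l$ containing the boundary of a fold, and let $\Sigma=S_l\cap M_1$. The two boundary curves of a fold are oppositely oriented as parts of $\bd\Sigma$. So $\Sigma$ has $b>w$ boundary components.

The corresponding level of $\hat f_1$ is obtained from $\Sigma$ by adding annuli in the collar. Hence $\Sigma$ is norm minimizing too. It has no disk or sphere components, so
$$-\chi(\Sigma)=w(2g-1),$$
where $g\geq 1$ is the genus of $K$.

Cap off $\Sigma$ with disks to get a closed surface $\hat\Sigma\subset K(0)$. It represents $w$ times a generator of $H_2(K(0))$. A sphere in $\hat\Sigma$ would be null-homologous, because $K(0)$ is irreducible. It would then come from a null-homologous planar component of $\Sigma$, which has negative Euler characteristic by Lemma \ref{position}(2). Discarding that component would contradict the minimality of $\Sigma$. So $\hat\Sigma$ contains no spheres, and
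$$-\chi(\hat\Sigma)=w(2g-1)-b<w(2g-2).$$
This contradicts Theorem \ref{gabai}.
\end{proof}

\begin{lemma}\label{inside}
If $j_1=2$, $j_2=0$ and $n>0$, then $n=1$ and $K$ is fibered.
\end{lemma}

\begin{proof}
By Lemma \ref{count} there is exactly one $A$-piece $A'$ which is not a product, and exactly one such $B$-piece $B'$. Both lie in $M_1$ and have index one. A product has no relative homology, so by Lemma \ref{count}(3) all the $A$-folds lie on $A'$, and their cores are independent in $H_1(A',\bd_-A')$. The same holds for $B'$. In particular, the other pieces in $M_1$ are products containing no folds.

Suppose that $n\geq 2$. Then $A'$ and $B'$ are handlebodies of genus two, and $n=2$. Removing the two folds from $\bd A'$ leaves a connected surface $S'$, since their cores are independent. The same is true of $\bd B'$.

Follow $S'$ upward through the product pieces. It cannot return to itself, because $A'$ lies immediately below it. It cannot enter $A'$ from below, because $\bd_-A'=\emptyset$. So it arrives at $\bd B'$. Since $M_1$ is connected,
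$$M_1=A'\cup(S'\times I)\cup B'.$$
Then $f_1$ lifts to a real-valued function, which is impossible because $\phi|M_1\neq0$. Therefore $n=1$.

Apply Lemma \ref{body}(3) to the $A$-fold, after cutting along the spanning annuli. We get a disk in an $A$-piece whose boundary crosses the core of the fold exactly once. A product contains no such disk, so the disk lies in $A'$. Attaching a 2-handle to $A'$ along the fold therefore gives the same manifold as cutting $A'$ along this disk. This is a compression body of index zero. The same argument applies to $B'$.

Now fill $M_1$ along $\lambda$. The level curves on $T$ bound meridian disks of the filling solid torus, and these cut it into 2-handles, one for each annulus of $T$. A 2-handle attached along a spanning annulus caps off the top and the bottom of a piece and does not change its index. So $K(0)$ has a circular decomposition in which every compression body has index zero. By Lemma \ref{extrema} it fibers over the circle, and $K$ is fibered by Theorem \ref{gabai}.
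\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By \eqref{sub} it is enough to show that $\MN(P)+\MN(K)\leq h$. If $n=0$ this is \eqref{defect}.

Suppose that $n>0$. Then $h=2$ by Lemma \ref{count}(4). The numbers $j_1$ and $j_2$ are even and non-negative, and $j_1\neq 0$ by Lemma \ref{outside}. Hence $j_1=2$ and $j_2=0$. By Lemma \ref{inside} we have $\MN(K)=0$ and $n=1$. Then $\MN(P)\leq 2$ by Proposition \ref{cut}.
\end{proof}

\subsection{Four critical points}

We can now state the main theorem.

\begin{theorem}\label{main}
For every $w\geq 1$ there are a pattern $P$ of winding number $w$ and infinitely many nontrivial knots $K$ such that
$$\MN(P)\geq 2,\qquad \MN(K)=4,\qquad \MN(P(K))=4 .$$
\end{theorem}

Each component of a two-bridge link is unknotted. So a two-bridge link $P\cup d$ defines a pattern, which we call a \textit{two-bridge pattern}. The next two lemmas show that such a pattern can have critical points, and that a companion with a free Seifert surface can absorb them.

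\begin{lemma}\label{nonfibered}
Let $P$ be a two-bridge pattern of winding number one. If $P\cup d$ is not the Hopf link, then $\MN(P)\geq 2$.
\end{lemma}

\begin{proof}
Otherwise $M_2$ has a fibration representing $\phi|M_2$. Each fiber meets $T$ in one curve of slope $\lambda$, that is, in one meridian of $d$. So the fibration extends over $N(d)$ to a fibration of the exterior of the unknot $P\subset S^3$. The fibers of the extension are disks, and $d$ crosses each of them transversely in one point. Hence $P\cup d$ is the Hopf link.
\end{proof}

\begin{lemma}\label{tunnel}
Let $P$ be a two-bridge pattern, and let $K$ bound a free Seifert surface of genus $g$. Then $t(P(K))\leq 2g$.
\end{lemma}

\begin{proof}
Let $R\subset E(K)$ be the free Seifert surface. Put $H_+=R\times I$, and let $H_-$ be the closure of its complement in $E(K)$. Both are handlebodies of genus $2g$. They divide $T$ into two annuli $Q_\pm=H_\pm\cap T$ with cores of slope $\lambda$.

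A bridge sphere for $P\cup d$ divides $S^3$ into two balls. Each contains a trivial tangle formed by one arc of $P$ and one arc of $d$. Removing $N(d)$ from the balls leaves two solid tori $V_\pm$, whose union is $V$. Each $V_\pm$ meets $T$ in an annulus whose core is a meridian of $d$. This core has slope $\lambda$ on $T$, and it runs once around $V_\pm$. We may therefore arrange the gluing so that $V_\pm\cap T=Q_\pm$.

Attaching a solid torus to a handlebody along an annulus which is longitudinal in the solid torus does not change the handlebody. So $Y_\pm=H_\pm\cup_{Q_\pm}V_\pm$ are handlebodies of genus $2g$, and they form a Heegaard splitting of $S^3$.

The knot $P(K)$ meets each $Y_\pm$ in one arc. This arc has a bridge disk in $V_\pm$ which misses $Q_\pm$, so it is parallel into $\bd Y_\pm$. Thus $P(K)$ is in one-bridge position with respect to a Heegaard surface of genus $2g$. Tubing the surface along one of the two arcs gives a Heegaard splitting of $E(P(K))$ of genus $2g+1$. Hence $t(P(K))\leq 2g$.
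\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P_1$ be a two-bridge pattern of winding number one which does not come from the Hopf link. For example, take the two-bridge link with Conway notation $C(4,2,-2)$, which has linking number one and determinant $14$. By Lemma \ref{nonfibered}, $\MN(P_1)\geq 2$.

Let $K$ be any of the knots in Theorem \ref{known}(3). Then $\MN(K)=4$, and $K$ bounds a free Seifert surface of genus one. By Lemma \ref{tunnel} and Theorem \ref{known}(1),
$$\MN(P_1(K))\leq 2\,t(P_1(K))\leq 4 .$$
Since $\MN(P_1)+\MN(K)\geq 6$, Theorem \ref{two} shows that $\MN(P_1(K))>2$. This number is even, so it equals $4$. This proves the theorem for $w=1$.

For $w\geq 2$ let $P_w\subset V$ be the $(w,1)$-cable of $P_1$. It has winding number $w$. For every knot $J$, the satellite $P_w(J)$ is a cable of $P_1(J)$, so
$$\MN(P_w(J))=\MN(P_1(J))$$
by Theorem \ref{known}(2). In particular $\MN(P_w(K))=4$.

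Finally, let $J$ be the trefoil. If $\MN(P_w)$ were zero, then \eqref{sub} would give $\MN(P_1(J))=\MN(P_w(J))=0$, contradicting Theorem \ref{lower}. Hence $\MN(P_w)\geq 2$.
\end{proof}

\begin{remark}
By Theorems \ref{lower} and \ref{main}, the supremum of
$$\frac{\MN(P)+\MN(K)}{\MN(P(K))}$$
over non-fibered satellites with nontrivial companion and non-zero winding number lies between $3/2$ and $5$. We have not determined its value, and we do not know whether the difference between the two sides of \eqref{sub} can be arbitrarily large. By \eqref{defect}, a large difference would force the companion torus to have many folds in every decomposition as in Theorem \ref{thin}.
\end{remark}

\end{document}
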